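# The exact synchronization threshold for self-attention dynamics on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyanskiy, Rigollet and Yao gave a third-derivative criterion for global synchronization of mean-field models on the circle. They deduced that self-attention dynamics synchronize for $\beta\ge-0.16$, and showed that this can fail for $\beta<-2/3$. We close the gap: global synchronization holds for every number of particles if and only if $\beta\ge -2/3$. We also find the exact threshold for each $n\ge1100$. The main tool is a sharp inequality, valid for all smooth odd interactions, that bounds the number of clusters in a stable equilibrium. It gives a necessary and sufficient synchronization criterion for a class of interactions. We also strengthen the third-derivative criterion itself.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Throughout, $f:\mathbb T\to\mathbb R$ is smooth and odd with $f'(0)>0$, and $w:\mathbb T\to(0,\infty)$ is even and real-analytic. We study
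$$
\dot x_i=-\frac1{Z_i}\sum_{j=1}^n f(x_i-x_j),\qquad Z_i=\sum_{j=1}^n w(x_i-x_j),\qquad 1\le i\le n. \tag{1}
$$
The system is *globally synchronizing* if, for almost every initial condition, all particles converge to a common point.

*Self-attention dynamics* [GLPR] is the case
$$
f(x)=f_\beta(x)=\sin x\,e^{\beta\cos x}.
$$
The unnormalized model has $w\equiv1/n$, and the softmax-normalized model has $w=e^{\beta\cos x}$. Our results apply to both.

An equilibrium is *semistable* if its Jacobian has no eigenvalue with positive real part. Its *clusters* are the distinct positions of its particles.

### Previous results

For $\beta=0$, the Kuramoto model, global synchronization is classical; see Taylor [T]. Geshkovski, Letrouit, Polyanskiy and Rigollet [GLPR] proved it for $0\le\beta\lesssim 1/n$ and for $\beta\gtrsim n^2$. Criscitiello, Rebjock, McRae and Boumal [CRMB] proved it for $0<\beta\le1$.

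The strongest results we know of are due to Polyanskiy, Rigollet and Yao [PRY]; see also the survey [R]. Their main theorem says that if $f'<0$ on $(\tau,\pi]$ and
$$
\tau\int_{\mathbb T}(f''')_+\le\Big(4+\frac{2\tau}{\pi}\Big)f'(0), \tag{2}
$$
then every semistable equilibrium is synchronized. They also obtain the constant $4+4\tau/\pi$ under an extra hypothesis on the gaps between clusters.

For self-attention, they prove global synchronization for all $n$ when $\beta\ge-0.16$. Numerically, their criterion reaches about $-0.25$. For $\beta<-2/3$ they prove failure when $3\mid n$ or $n$ is sufficiently large.

### New results

Define
$$
\rho(c)=2c\exp\frac{c(1-2c)}{1-c},\qquad \tfrac12\le c<1 .
$$
This function decreases strictly from $1$ to $0$ (see Section 6).

**Theorem 1 (exact threshold).** Consider either self-attention model.

**(a)** If $\beta\ge-2/3$, the system is globally synchronizing for every $n$. Hence it is globally synchronizing for every $n$ if and only if $\beta\ge-2/3$.

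**(b)** Suppose $n\ge1100$ or $3\mid n$. Write $n=3q-r$ with $r\in\{0,1,2\}$, and define
$$
\rho(c_n)=1-\frac rq,\qquad \beta_n=-\frac{c_n}{1-c_n^2}.
$$
The $n$-particle system is globally synchronizing for all $\beta>\beta_n$, and for no $\beta<\beta_n$. Moreover,
$$
\beta_n=-\frac23-\sqrt{\frac{40\,r}{27\,n}}+O(1/n).
$$

Theorem 1 follows from results for general interactions. Write $f(x)=\sum_{\ell\ge1}a_\ell\sin \ell x$, and set
$$
T_K(f)=\sum_{\ell\ge K}\binom{\ell+K-1}{2K-1}|a_\ell| .
$$
Call $R>0$ *admissible* for $f$ if there is $\lambda\ge0$ such that
$$
\log(2-2\cos x)\le\log R-\lambda f'(x)\qquad\text{for all }x\in\mathbb T\setminus\{0\}. \tag{3}
$$
The value $R=4$ is always admissible.

**Theorem 2 (general criteria).** Suppose (1) has a semistable equilibrium with exactly $K\ge2$ clusters.

**(a)** If $\tau\in(0,\pi]$ and $f'<0$ on $(\tau,\pi]$, then
$$
\tau\int_{\mathbb T}(f''')_+>\max\Big\{5,\;4+\frac{4\tau}\pi\Big\}f'(0).
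$$

**(b)** For every admissible $R$,
$$
R^{K-1}\,T_K(f)\ge f'(0).
$$

Part (a) replaces the constant in (2) by a strictly larger one for every $\tau$, with no hypothesis on the gaps. Part (b) needs no assumption on the shape of $f$, and equality can occur for $K=2$ and $K=3$. It leads to a criterion that is both necessary and sufficient.

**Theorem 3 (exact criterion).** Let $f$ be real-analytic, and assume:

- **(H1)** for some $\tau\in(0,\pi)$, $f'>0$ on $[0,\tau)$ and $f'<0$ on $(\tau,\pi]$;
- **(H2)** $f'/f$ is concave on $(\pi/2,\pi)$;
- **(H3)** for some admissible $R$, we have $R^{K-1}T_K(f)<f'(0)$ for all $K\ge4$.

Then (1) is globally synchronizing for every $n$ if and only if $\tau\le2\pi/3$.

At $\tau=2\pi/3$, which corresponds to $\beta=-2/3$, there are non-synchronized semistable equilibria. The usual strict-saddle argument therefore does not suffice, and we show directly that these equilibria attract only a null set.

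We do not claim that the constant in Theorem 2(a) is optimal. When $3\nmid n$, we do not decide the single value $\beta=\beta_n$, nor determine the individual thresholds for $n<1100$.

The proof of Theorem 2(a) refines the argument of [PRY]. The proof of Theorem 2(b) replaces their two-point identity by a $K$-point identity, a trigonometric form of the classical residue formula for Hermite divided differences. For equally spaced clusters, the link between stable $K$-cluster states and harmonics of order at least $K$ goes back to Okuda [O].

## 2. Preliminaries

Choose a periodic $F$ with $F'=-f$. As observed in [GLPR], system (1) is the gradient ascent of $E=\sum_{i<j}F(x_i-x_j)$ in the metric $\sum_iZ_i\,dx_i^2$. At an equilibrium the Hessian of $E$ is $-Q$, where
$$
Q(u)=\sum_{i<j}f'(x_i-x_j)(u_i-u_j)^2 .
$$
Thus an equilibrium is semistable exactly when $Q\ge0$. We use three standard facts.

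- **(F1)** If $f$ is real-analytic, every trajectory has finite length and converges to an equilibrium (Łojasiewicz [L]).
- **(F2)** The initial conditions whose trajectories converge to a non-semistable equilibrium form a null set [GLPR, Lemma A.1].
- **(F3)** If a non-synchronized equilibrium has $f'(x_i-x_j)>0$ for all $i,j$, global synchronization fails. Indeed, $Q$ is then positive definite modulo constants, so the equilibrium is a hyperbolic sink modulo rotations.

Consider a semistable equilibrium with clusters $\theta_1<\dots<\theta_K<\theta_1+2\pi$. Let $m_k>0$ be the fraction of particles at $\theta_k$, called its *mass*, and put
$$
\chi(x)=\sum_jm_jf(x-\theta_j).
$$
Following [T, PRY], apply $Q\ge0$ to the indicator of one cluster. This gives
$$
\sum_{j\ne k}m_jf'(\theta_k-\theta_j)\ge0\qquad\text{for every }k. \tag{4}
$$
Together with the equilibrium equations, we obtain
$$
\chi(\theta_k)=0,\qquad \chi'(\theta_k)\ge m_kf'(0). \tag{5}
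$$

## 3. Proof of Theorem 2

### Part (b)

Define
$$
D(x)=\prod_{k=1}^K\big(2-2\cos(x-\theta_k)\big),\qquad d_k=\prod_{j\ne k}\big(2-2\cos(\theta_k-\theta_j)\big)>0 .
$$
Near $\theta_k$ we have $D(x)=d_k(x-\theta_k)^2\big(1+\gamma_k(x-\theta_k)+\cdots\big)$ with $\gamma_k$ real. For $u\in C^1(\mathbb T)$, put
$$
\Lambda(u)=\sum_{k=1}^K\frac{u'(\theta_k)-\gamma_ku(\theta_k)}{d_k}.
$$
For analytic $u$, this is the sum of the residues of $u/D$ at $\theta_1,\dots,\theta_K$. We bound $\Lambda(\chi)$ from both sides.

*Upper bound.* Put $z=e^{\mathrm ix}$ and $z_k=e^{\mathrm i\theta_k}$. Since $2-2\cos(x-\theta_k)=-(z-z_k)^2/(zz_k)$,
$$
\frac{e^{\mathrm i\ell x}}{D(x)}\,dx=\zeta\,\frac{z^{\ell+K-1}}{\prod_k(z-z_k)^2}\,dz,\qquad \zeta=\frac{(-1)^K}{\mathrm i}\prod_kz_k .
$$
Note that $|\zeta|=1$. For $\ell\ge1$, the only finite poles are the $z_k$. Hence $\Lambda(e^{\mathrm i\ell x})/\zeta$ is the coefficient of $z^{-1}$ in the expansion at infinity of
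$$
z^{\ell-K-1}\prod_k(1-z_k/z)^{-2}.
$$
This coefficient vanishes for $\ell<K$. For $\ell\ge K$, it is the complete homogeneous symmetric polynomial of degree $\ell-K$ in the $2K$ numbers $z_1,z_1,\dots,z_K,z_K$. That polynomial is a sum of $\binom{\ell+K-1}{2K-1}$ terms of modulus one.

Because $\Lambda$ has real coefficients, for every real $\theta$ we get
$$
\big|\Lambda\big(\sin\ell(\cdot-\theta)\big)\big|=\big|\operatorname{Im}\big(e^{-\mathrm i\ell\theta}\Lambda(e^{\mathrm i\ell x})\big)\big|\le\binom{\ell+K-1}{2K-1}.
$$
The Fourier series of $f$ converges in $C^1$, and $\sum_j m_j=1$. Therefore
$$
\Lambda(\chi)\le T_K(f). \tag{6}
$$

*Lower bound.* By (5) and Jensen's inequality,
$$
\Lambda(\chi)\ge f'(0)\sum_k\frac{m_k}{d_k}\ge f'(0)\exp\Big(-\sum_km_k\log d_k\Big).
$$
Exchange the order of summation, then use (3), the evenness of $f'$, and (4):
$$
\begin{aligned}
\sum_km_k\log d_k&=\sum_j\sum_{k\ne j}m_k\log\big(2-2\cos(\theta_k-\theta_j)\big)\\
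&\le\sum_j\Big[(1-m_j)\log R-\lambda\sum_{k\ne j}m_kf'(\theta_j-\theta_k)\Big]\\
&\le(K-1)\log R .
\end{aligned}
$$
Thus $\Lambda(\chi)\ge f'(0)R^{1-K}$. Comparing with (6) proves (b). ∎

We record a simple way to find admissible values. If $C>0$ and $|c|<1$, then
$$
f'(x)\le C(\cos x+c)\ \text{ for all }x\quad\Longrightarrow\quad R=2(1+c)\text{ is admissible}. \tag{7}
$$
Indeed, $\log s\le s-1$ gives
$$
\log\frac{1-\cos x}{1+c}\le-\frac{\cos x+c}{1+c}\le-\frac{f'(x)}{C(1+c)} .
$$

*Equality cases in (b).* For $K=2$, take $f=\sin x+\frac12\sin2x$, two antipodal particles, and $R=4$. For $K=3$, take $f=\sin x+\frac16\sin3x$, an equilateral triangle, and $R=3$, which is admissible by (7). In both cases $Q=0$ and $R^{K-1}T_K(f)=f'(0)$.

### Part (a)

Normalize $f'(0)=1$, and put $P=\int_{\mathbb T}(f''')_+$. Set $\theta_{K+1}=\theta_1+2\pi$, $m_{K+1}=m_1$, and $\Delta_k=\theta_{k+1}-\theta_k$. Define
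$$
G_k=\sum_jm_j\int_{\theta_k}^{\theta_{k+1}}(f''')_+(x-\theta_j)\,dx .
$$
Then $\sum_kG_k=P$ and $G_k\ge\int_{\theta_k}^{\theta_{k+1}}(\chi''')_+$.

As in [PRY], integration by parts and (5) give
$$
m_k+m_{k+1}\le\chi'(\theta_k)+\chi'(\theta_{k+1})=\int_{\theta_k}^{\theta_{k+1}}\chi'''(x)\frac{(x-\theta_k)(\theta_{k+1}-x)}{\Delta_k}\,dx .
$$
The weight in the integral is nonnegative, and is less than $\Delta_k/4$ except at one point. Hence
$$
G_k>4(m_k+m_{k+1})/\Delta_k . \tag{8}
$$

At most one gap exceeds $\tau$. Otherwise two such gaps would split the particles into two nonempty sets at distance greater than $\tau$, and $Q$ would be negative on the indicator of either set.

Label the clusters so that $L=\Delta_K$ is a largest gap, and put $s=m_1+m_K\le1$. Summing (8) over $k<K$ gives
$$
\tau(P-G_K)>4(2-s). \tag{9}
$$
In particular, if $\tau G_K\ge\delta s$ for some $\delta\le4$, then $\tau P>8-(4-\delta)s\ge4+\delta$.

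*The constant 5.* If $L\le4\tau$, then (8) gives $\tau G_K\ge s$. Suppose instead that $L>4\tau$. The points $\theta_K+\tau$ and $\theta_{K+1}-\tau$ are at distance at least $\tau$ from every cluster, so $\chi'\le0$ at both. By (5) and the mean value theorem, the last gap contains points $\xi<\xi'$ with
$$
\chi''(\xi)\le-m_K/\tau,\qquad\chi''(\xi')\ge m_1/\tau .
$$
Again $\tau G_K\ge s$. In both cases $\tau P>5$.

*The constant $4+4\tau/\pi$.* If $L\le\pi$, then (8) gives $\tau G_K\ge(4\tau/\pi)s$, which suffices. If $L>\pi$, keep only the terms $j=1$ and $j=K$ in $G_K$. Since $f'''$ is even, they give $G_K\ge sP/2$. Then (9) yields $\tau P>8\ge4+4\tau/\pi$. ∎

## 4. Equilibria with two or three clusters

Under (H1), $f>0$ on $(0,\pi)$, because $f(0)=f(\pi)=0$.

**Lemma 4.** Assume (H1) and (H2). No semistable equilibrium has exactly two clusters.

Suppose a semistable equilibrium has three clusters, with gaps $\alpha_1\ge\alpha_2\ge\alpha_3$. Let $m_k$ be the mass of the cluster opposite the gap $\alpha_k$. Then:

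1. The masses $m_k$ are proportional to $f(\alpha_k)$. Also $\pi/2<\alpha_2\le\tau$ and $\alpha_1+\alpha_2\le2\tau$.
2. We have $\tau\ge2\pi/3$. If $\tau=2\pi/3$, the three gaps are equal and the three masses are equal.
3. We have $m_1\ge m_2\ge m_3$ and $\dfrac{m_3}{m_1}\ge\dfrac{f(2\pi-2\tau)}{f(\tau)}$.

*Proof.* Two clusters in equilibrium must be antipodal. This contradicts (4), since $f'(\pi)<0$.

For three clusters, the equilibrium equations read $m_jf(\alpha_k)=m_kf(\alpha_j)$. Since $\alpha_3\le2\pi/3$, we have $f(\alpha_3)>0$. So all $f(\alpha_k)$ are positive, all gaps are less than $\pi$, and $m_k\propto f(\alpha_k)$. Also $\alpha_2\ge\pi-\alpha_1/2>\pi/2$.

Put $g=f'/f$. At the cluster between the gaps $\alpha_1$ and $\alpha_2$, inequality (4) reads $m_2f'(\alpha_1)+m_1f'(\alpha_2)\ge0$. Equivalently,
$$
g(\alpha_1)+g(\alpha_2)\ge0 .
$$
By concavity, $g\big((\alpha_1+\alpha_2)/2\big)\ge0$. Thus $\alpha_1+\alpha_2\le2\tau$, and statement 1 follows.

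Statement 2 follows because $\alpha_1+\alpha_2\ge4\pi/3$, with equality only when all gaps are equal.

Concavity also gives
$$
\log\frac{f(\alpha_1)}{f(\alpha_2)}=\int_{\alpha_2}^{\alpha_1}g\ge(\alpha_1-\alpha_2)\frac{g(\alpha_1)+g(\alpha_2)}2\ge0 .
$$
Finally, $2\pi-2\tau\le\alpha_3\le\alpha_2\le\tau$, and $f$ increases on $[0,\tau]$ to its maximum $f(\tau)$. This proves statement 3. ∎

## 5. The critical triangle and the proof of Theorem 3

A *balanced triangle* is a configuration with $n/3$ particles at each vertex of an equilateral triangle.

**Lemma 5.** Let $f$ be real-analytic with $f'(2\pi/3)=0$ and $f''(2\pi/3)\ne0$. Then the initial conditions whose trajectories converge to a balanced triangle form a null set.

The idea is that the slow motion of the three clusters preserves area to leading order. It therefore cannot send a set of positive area to a point.

*Proof.* **Step 1: coordinates.** There are finitely many partitions of the particles into three equal groups, so fix one: $I_a$, $a\in\mathbb Z/3$. Lift the system to $\mathbb R^n$, and write
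$$
x_i=\varphi+\frac{2\pi a}3+y_a+v_i\quad(i\in I_a,\ a=0,1,2),\qquad \sum_ay_a=0,\qquad\sum_{i\in I_a}v_i=0 .
$$
The vector $y$ lies in a two-dimensional plane $Y$. By rotation invariance, $(y,v)$ solves a smooth autonomous system
$$
\dot y=A(y,v),\qquad\dot v=B(y,v).
$$
Coincident particles have equal velocities, so $B(y,0)=0$.

Put $w_0=w(0)+2w(2\pi/3)$ and $\nu=f'(0)/w_0>0$. Since $f'(2\pi/3)=0$, the linearization at the origin is $\dot y=0$, $\dot v=-\nu v$.

When $v=0$, the velocity of group $a$ is
$$
\frac{f(\frac{2\pi}3+y_{a+1}-y_a)-f(\frac{2\pi}3+y_a-y_{a-1})}{w_0+O(|y|)} .
$$
Hence $A(y,0)=h(y)+O(|y|^3)$, where
$$
h_a(y)=\kappa\big[(y_{a+1}-y_a)^2-(y_a-y_{a-1})^2\big],\qquad\kappa=\frac{f''(2\pi/3)}{2w_0}\ne0 .
$$

If $h(y)=0$, the three differences $y_{a+1}-y_a$ have equal absolute values and sum to zero, so $y=0$. Also, $h$ maps $\mathbb R^3$ into $Y$ and $\sum_a\partial h_a/\partial y_a=0$. Thus $h$ is divergence-free on $Y$.

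Put $\varepsilon=\nu/10$, and let subscripts on $A,B$ denote partial derivatives. On a small closed ball $U$ about the origin, we have
$$
\|A_y\|,\ \|A_v\|,\ \|B_y\|,\ \|B_v+\nu I\|\le\varepsilon, \tag{10}
$$
and, for some constant $C$,
$$
|y|^2\le C|A(y,0)|,\qquad\|B_y\|\le C|v|,\qquad|\operatorname{tr}A_y|\le C(|y|^2+|v|). \tag{11}
$$

Let $\Sigma$ be the Borel set of points whose forward orbits stay in $U$ and tend to $0$. Every orbit tending to $0$ lies in $\Sigma$ at some integer time, and the time-$t$ maps are diffeomorphisms. So it suffices to show that $\Sigma$ is null.

By Fubini's theorem, it is enough to show that for each fixed $v_0$ the slice
$$
\Sigma_0=\{y:(y,v_0)\in\Sigma\}
$$
has zero area. Let $\Phi_t(y)$ be the $Y$-component at time $t$ of the solution starting from $(y,v_0)$.

**Step 2: $\Phi_t$ is injective on $\Sigma_0$.** Let $(\delta y,\delta v)$ be the difference of two distinct orbits starting in the slice. It never vanishes, and initially $\delta v=0$. Whenever $|\delta v|=|\delta y|$, the bounds (10) and the convexity of $U$ give
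$$
\tfrac12\tfrac{d}{dt}\big(|\delta y|^2-|\delta v|^2\big)\ge(\nu-4\varepsilon)|\delta y|^2>0 .
$$
Therefore $|\delta v|<|\delta y|$ for all $t\ge0$, which proves injectivity.

The same argument applies to the variational equation along an orbit in $\Sigma$. So $M=\partial y(t)/\partial y(0)=D\Phi_t$ is invertible, and
$$
S=\frac{\partial v(t)}{\partial y(0)}\,M^{-1}
$$
satisfies $\|S\|\le1$.

**Step 3: the Jacobian stays away from zero.** Fix an orbit starting in the slice. From $B(y,0)=0$ and (10), $|v(t)|$ decays exponentially. By (10) and (11),
$$
|y|^2\le C(|\dot y|+\varepsilon|v|).
$$
The orbit has finite length by (F1), so $\int_0^\infty|y|^2\,dt<\infty$.

The variational equation gives
$$
\dot S=B_y+B_vS-SA_y-SA_vS .
$$
Hence $\|\dot S+\nu S\|\le C|v|+3\varepsilon\|S\|$. By Grönwall's inequality, $\|S\|$ decays exponentially. It follows from (11) that
$$
\frac d{dt}\log\det M=\operatorname{tr}(A_y+A_vS)=O(|y|^2+|v|+\|S\|)
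$$
is integrable on $[0,\infty)$. Thus $\inf_{t\ge0}\det D\Phi_t(y)>0$ for every $y\in\Sigma_0$.

**Step 4: conclusion.** Suppose $\Sigma_0$ has positive area. By Step 3 and Egorov's theorem, there are $\delta>0$ and a subset $\Sigma'\subset\Sigma_0$ of positive area with two properties: $\det D\Phi_k\ge\delta$ on $\Sigma'$ for all integers $k\ge0$, and $\Phi_k\to0$ uniformly on $\Sigma'$.

By Step 2 and the area formula,
$$
\operatorname{area}\Phi_k(\Sigma')\ge\delta\operatorname{area}\Sigma'>0\qquad\text{for all }k .
$$
This contradicts uniform convergence to $0$. ∎

**Proof of Theorem 3.** If $\tau>2\pi/3$, a balanced triangle satisfies the hypothesis of (F3). So global synchronization fails whenever $3\mid n$.

Suppose $\tau\le2\pi/3$. By (H3) and Theorem 2(b), semistable equilibria have at most three clusters. If $\tau<2\pi/3$, Lemma 4 shows that all of them are synchronized, and (F1) and (F2) finish the proof.

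If $\tau=2\pi/3$, the only other semistable equilibria are balanced triangles. The function $g=f'/f$ is concave on $(\pi/2,\pi)$, positive to the left of $\tau$, and zero at $\tau$. Hence $f''(\tau)=f(\tau)g'(\tau)<0$. Lemma 5 applies, and (F1) and (F2) again finish the proof. ∎

## 6. Self-attention: proof of Theorem 1

For $\beta\ge0$, both models are globally synchronizing for every $n$ by [PRY, Corollaries 2.4 and 2.5]. So assume $\beta=-b<0$, put $f=f_\beta$, and write
$$
b=\frac c{1-c^2},\qquad 0<c<1 .
$$
The parameter $b$ increases with $c$, and $b=2/3$ corresponds to $c=1/2$.

**Lemma 6.** For every $c\in(0,1)$, the function $f$ satisfies (H1) and (H2), with $\cos\tau=-c$. It satisfies (H3) if $c\le11/21$.

*Proof.* With $t=\cos x$,
$$
f'(x)=\big(t+b(1-t^2)\big)e^{-bt}=(t+c)\psi(t),\qquad\psi(t)=\frac{(1-ct)e^{-bt}}{1-c^2}.
$$
The function $\psi$ is positive and decreasing on $[-1,1]$. Positivity gives (H1). Monotonicity gives $f'(x)\le\psi(-c)(\cos x+c)$, so $R=2(1+c)$ is admissible by (7).

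Next, $f'/f=\cot x+b\sin x$ is a sum of two concave functions on $(\pi/2,\pi)$. This is (H2).

To estimate $T_K$, use the Chebyshev polynomials of the second kind, which satisfy
$$
\sin\ell x=\sin x\;U_{\ell-1}(\cos x),\qquad U_{\ell-1}(1+s)=\sum_{k\ge0}\binom{\ell+k}{2k+1}(2s)^k .
$$
The recurrence $2tU_\ell=U_{\ell+1}+U_{\ell-1}$, with $U_{-1}=0$, shows that $t^m=\sum_\ell p_\ell U_{\ell-1}(t)$ with all $p_\ell\ge0$. Set $t=1+s$ and compare coefficients of $s^{K-1}$ to get
$$
T_K(\sin x\cos^mx)=2^{1-K}\binom m{K-1}.
$$
Expanding the exponential and using the triangle inequality,
$$
T_K(f)\le2^{1-K}\sum_{m\ge0}\frac{b^m}{m!}\binom m{K-1}=e^b\,\frac{(b/2)^{K-1}}{(K-1)!}.
$$
Since $f'(0)=e^{-b}$ and $Rb/2=c/(1-c)$, we obtain
$$
\frac{R^{K-1}T_K(f)}{f'(0)}\le\frac{e^{2b}}{(K-1)!}\Big(\frac c{1-c}\Big)^{K-1}.
$$

For $c\le11/21$, we have $c/(1-c)\le11/10$ and $b\le231/320<3/4$. Hence $e^{2b}<e^{3/2}<9/2$. For $K\ge4$, the right side is therefore at most
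$$
\frac92\cdot\frac{(11/10)^3}{6}=\frac{3993}{4000}<1 .
$$
This is (H3). ∎

### Proof of Theorem 1(a)

If $-2/3\le\beta<0$, then $c\le1/2$ and $\tau\le2\pi/3$. Lemma 6 and Theorem 3 give global synchronization for every $n$.

If $\beta<-2/3$, then $\tau>2\pi/3$. As in [PRY], (F3) applies to a balanced triangle, so global synchronization fails whenever $3\mid n$. ∎

### Proof of Theorem 1(b)

The case $r=0$ has just been proved. Assume $n\ge1100$ and $r\in\{1,2\}$, so that $q\ge367$.

**Properties of $\rho$.** For $c=\frac12+u\in[\frac12,1)$, differentiation gives
$$
(\log\rho)'(c)=-2u\Big(\frac1{c(1-c)^2}+\frac1{1-c}\Big).
$$
The expression in parentheses equals $10$ at $c=1/2$ and is increasing. So $\rho$ is strictly decreasing, and
$$
-\log\rho(\tfrac12+u)\ge10u^2,\qquad-\log\rho(\tfrac12+u)=10u^2+O(u^3)\quad(u\to0). \tag{12}
$$
Writing $c_n=\frac12+u_n$, we get
$$
10u_n^2\le-\log(1-2/q)\le\frac2{q-2}. \tag{13}
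$$
Thus $u_n^2\le1/1825<1/42^2$, that is, $c_n<11/21$.

By (12), $u_n=\sqrt{3r/(10n)}+O(1/n)$. Since $c/(1-c^2)=\frac23+\frac{20}9u+O(u^2)$, the stated expansion of $\beta_n$ follows.

For $\alpha\in(\pi/2,\pi)$ and $s=-\cos\alpha$, define
$$
H(\alpha)=\frac{f(2\pi-2\alpha)}{f(\alpha)}=2s\,e^{b(1+s)(1-2s)} .
$$
Then $H(2\pi/3)=1$ and, for $c\ge1/2$, $H(\tau)=\rho(c)$.

**Failure for $\beta<\beta_n$.** Here $c>c_n$, so $H(\tau)<1-r/q$. Choose $\alpha\in(2\pi/3,\tau)$ with $H(\alpha)=1-r/q$.

Place $q-r$ particles at $0$, and $q$ particles at each of $\pm\alpha$. This is an equilibrium, because $(q-r)f(\alpha)=qf(2\pi-2\alpha)$. Its pairwise distances are $0$, $\alpha$ and $2\pi-2\alpha$, all less than $\tau$. By (F3), global synchronization fails.

**Synchronization for $\beta>\beta_n$.** By part (a), we may assume $c=\frac12+u$ with $0<u<u_n$. By (F1) and (F2), it suffices to rule out non-synchronized semistable equilibria.

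Suppose one exists. By Lemma 6, Theorem 2(b) and Lemma 4, it has exactly three clusters. Their sizes $n_1\ge n_2\ge n_3$ satisfy
$$
\frac{n_3}{n_1}\ge\rho(c)>1-\frac rq .
$$
We also have $n_1\ge q$ and $n_3\le q-1$. For $r=1$ this is a contradiction. For $r=2$ it forces $n_3>q-2$, so
$$
(n_1,n_2,n_3)=(q,\,q-1,\,q-1).
$$

In this remaining case, $f(\alpha_2)=f(\alpha_3)$ with $\alpha_2,\alpha_3\le\tau$. Hence $\alpha_2=\alpha_3=:\alpha\in(\pi/2,2\pi/3]$, and
$$
\log H(\alpha)=\log\frac q{q-1}>\frac1q . \tag{14}
$$
Put $\eta=1+2\cos\alpha\in[0,1)$. Using $\log(1-\eta)\le-\eta-\eta^2/2$, we find
$$
\log H(\alpha)=\log(1-\eta)+\frac{b\eta(3-\eta)}2\le\frac{(3b-2)\eta-(1+b)\eta^2}2\le\frac{(3b-2)^2}{8(1+b)} .
$$
Since $1/2<c<11/21$, we have $1+b>5/3$ and
$$
0<3b-2=\frac{2u(c+2)}{1-c^2}\le7u .
$$
Combining these bounds with (13) gives
$$
\log H(\alpha)\le4u^2<\frac4{5(q-2)}<\frac1q .
$$
This contradicts (14) and completes the proof. ∎

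## References

- **[CRMB]** C. Criscitiello, Q. Rebjock, A. D. McRae, N. Boumal, *Synchronization on circles and spheres with nonlinear interactions*, arXiv:2405.18273.
- **[GLPR]** B. Geshkovski, C. Letrouit, Y. Polyanskiy, P. Rigollet, *A mathematical perspective on transformers*, Bull. Amer. Math. Soc. 62 (2025), 427–479.
- **[L]** S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983, Università di Bologna (1984), 115–117.
- **[O]** K. Okuda, *Variety and generality of clustering in globally coupled oscillators*, Physica D 63 (1993), 424–436.
- **[PRY]** Y. Polyanskiy, P. Rigollet, A. Yao, *Synchronization of mean-field models on the circle*, arXiv:2507.22857.
- **[R]** P. Rigollet, *The mean-field dynamics of transformers*, arXiv:2512.01868.
- **[T]** R. Taylor, *There is no non-zero stable fixed point for dense networks in the homogeneous Kuramoto model*, J. Phys. A 45 (2012), 055102.
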